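\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\title[A Short Proof of the Convex Spectral Theorem]{A Short Proof of the Spectral Theorem for Convex Monotone Homogeneous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\gc}{\sG^{\rm c}}
\newcommand{\ec}{\sE^{\rm c}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\new}[1]{{\em #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
The convex spectral theorem of Akian and Gaubert describes the eigenspace and the iterates of a convex, monotone, additively homogeneous map $f:\R^n\to\R^n$ in terms of a critical graph. We give a short proof of the whole theorem. One comparison principle, for periodic subsolutions and supersolutions, shows both that an eigenvector is determined by its critical coordinates and that the convergence of iterates spreads from the critical nodes to all nodes. Neither the Nussbaum--Sine theorem on nonexpansive maps nor the critical graph of the powers of $f$ is needed. In the piecewise affine case, the dimension of the eigenspace is found by perturbing one relative interior point of a polyhedron.
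\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations and Statement of the Theorem}
Order $\R^n$ coordinatewise, write $|x|=\max_i|x_i|$, and let $\mu+x$ be the result of adding $\mu\in\R$ to every coordinate of $x$. A map $f:\R^n\to\R^n$ is \new{monotone} if it preserves the order, \new{homogeneous} if $f(\mu+x)=\mu+f(x)$ for all $\mu$ and $x$, and \new{convex} if every $f_i$ is convex. The maps with all three properties are the dynamic programming operators of stochastic control problems with $n$ states and arbitrary action spaces.

An \new{eigenvector} of $f$, with \new{eigenvalue} $\lambda\in\R$, is a solution $v$ of $f(v)=\lambda+v$. In ergodic control, $\lambda$ is the optimal mean reward and $v$ is a bias vector. Applying a monotone homogeneous map to the inequality $x\leq|x-y|+y$ shows that it is nonexpansive for $|\cdot|$. Hence
\begin{equation}\label{e-bounded}
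|f^k(x)-k\lambda-v|\leq|x-v|\qquad\text{for all }x\in\R^n,\ k\geq0.
\end{equation}
In particular there is at most one eigenvalue. The set $\sE(f)$ of eigenvectors is the \new{eigenspace} of $f$.

The graph $\sG(Q)$ of a stochastic matrix $Q$ has an arc $i\to j$ whenever $Q_{ij}>0$. A set of nodes is \new{closed} if no arc leaves it. A \new{final class} of $Q$ is a nonempty closed set on which $\sG(Q)$ is strongly connected. These are the minimal nonempty closed sets, so every nonempty closed set contains one. The \new{final graph} of $Q$ is the restriction of $\sG(Q)$ to its final classes.

Let $f$ be convex, monotone and homogeneous, with an eigenvector $v$. The \new{subdifferential}
\[
\partial f(x)=\set{Q\in\R^{n\times n}}{f(y)\geq f(x)+Q(y-x)\text{ for all }y\in\R^n}
\]
consists of stochastic matrices (\S\ref{s-sub}). The \new{critical graph} $\gc(f)$ is the union of the final graphs of all $Q\in\partial f(v)$. It is the same for all $v$ (Corollary~\ref{c-indep}). Its nodes are the \new{critical nodes}, and the node sets of its strongly connected components are the \new{critical classes}. The \new{cyclicity} of a component is the gcd of the lengths of its circuits, and the cyclicity of $f$ is the lcm of these numbers.

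\begin{theorem}[Convex Spectral Theorem, {\cite[Theorem~1.1]{AG}}]\label{t-main}
Suppose that $f:\R^n\to\R^n$ is convex, monotone and homogeneous, and has an eigenvector, with eigenvalue $\lambda$. Let $C_1,\ldots,C_s$ be its critical classes, $C$ their union, and $c$ its cyclicity. Put $\sfr(x)=(x_i)_{i\in C}$ and $\ec(f)=\sfr(\sE(f))$. Then:
\begin{enumerate}
\item $\sfr:\sE(f)\to\ec(f)$ is a bijection, and both it and its inverse are monotone and homogeneous;
\item $\ec(f)$ is stable under the coordinatewise minimum $\wedge$ of $\R^C$;
\item $\ec(f)$ is convex and $\dim\ec(f)\leq s$, with equality if $f$ is piecewise affine;
\item the sequence $f^{kc}(x)-kc\lambda$ converges as $k\to\infty$, for every $x\in\R^n$.
\end{enumerate}
\end{theorem}

In the proof of Akian and Gaubert, most of the work goes into point~4 and the equality in point~3. For point~4, they use the theorem of Nussbaum~\cite{Nus} and Sine~\cite{Sine}, by which bounded orbits of sup-norm nonexpansive maps approach periodic orbits. To find the period they prove that $\gc(f^k)=\gc(f)^k$. This takes a chain rule for subdifferentials, nonlinear invariant measures, additive recession functions and an induction on the dimension \cite[\S4]{AG}. For the equality in point~3, they replace $f$ by its directional derivative, reduce to a map dominating the identity, and make a second induction on the dimension \cite[\S6.1]{AG}.

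None of these steps occurs below. Section~\ref{s-class} collects elementary properties of the critical graph. Section~\ref{s-eigen} proves the comparison principle, which rests on the single inequality~\eqref{e-key}, and then obtains points~1 and~2 and the first part of point~3. Section~\ref{s-cyc} deduces point~4 from the same principle. Section~\ref{s-pa} treats piecewise affine maps. We quote only two textbook facts.
\begin{itemize}
\item[(F1)] A convex function $\R^n\to\R$ has a subgradient at every point \cite[Theorem~23.4]{Rock}.
\item[(F2)] If $P$ is an irreducible stochastic matrix whose graph has cyclicity $d$, then $P^{kd}$ converges as $k\to\infty$, and $mP=m$ for some row vector $m$ with positive entries \cite[Chapter~1]{Sen}.
\end{itemize}

\subsection{Related Results in Optimal Control}
Piecewise affine maps correspond to finite action spaces. In that case, point~3 is due to Romanovsky~\cite{Rom}, who used linear programming, and to Schweitzer and Federgruen~\cite{SF78}, who used randomized policies. Point~4 goes back to Lanery~\cite{Lan}, and was fully proved for finite action spaces by Schweitzer and Federgruen~\cite{SF77}, who handle periodicity by analyzing multi-step policies. The general theorem is that of~\cite{AG}. Akian, Gaubert and Lemmens~\cite{AGL} extended much of it to convex monotone maps that need not be nonexpansive. Their bound on periods also passes through the map $f^c$.

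Several of our ingredients are borrowed. Section~\ref{s-class}, and the use of super-eigenvectors in \S\ref{s-restr}, are condensed forms of arguments in \cite[\S\S2--3]{AG}, proved again here. The sets of actions in Lemma~\ref{l-average} are unions of what are called end components~\cite{dA}. The plan of Section~\ref{s-cyc} is to treat the critical nodes first and then to compare upper and lower limits. It is familiar from value iteration~\cite{SF77} and from the work of Namah and Roquejoffre~\cite{NR} on Hamilton--Jacobi equations. Comparison from the critical set is standard in deterministic weak KAM theory, see for instance \cite[Proposition~A.11]{DFIZ}. Multiplying one of the two functions by $\theta<1$ is a classical device for convex Hamiltonians, see Ishii~\cite{Ish}. Section~\ref{s-pa} starts from the usual notion of an implicit equality of a polyhedron \cite[Chapter~8]{Sch}.

What we add is the periodic comparison principle (Theorem~\ref{t-comp}), which removes the need to study the class structure of $f^c$, and the perturbation argument of Section~\ref{s-pa}. We do not know of an earlier source for either.

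\section{Class Structure}\label{s-class}
From now on, $f$ is as in Theorem~\ref{t-main}, and $\gc(f)$ is built from a chosen eigenvector $v$. Replacing $f$ by $x\mapsto f(v+x)-v-\lambda$ translates the eigenspace and preserves the critical graph. It does not affect any assertion of the theorem. We therefore assume that
\[
v=0,\qquad\lambda=0.
\]
Then $\sE(f)$ is the set of fixed points of $f$, and all orbits are bounded by~\eqref{e-bounded}. We also use the set of \new{super-eigenvectors} $\sE^+(f)=\set{x}{f(x)\leq x}$.

\subsection{Subdifferentials and Actions}\label{s-sub}
A matrix $Q$ lies in $\partial f(x)$ exactly when each row $Q_i$ lies in the convex set $\partial f_i(x)$ of subgradients of $f_i$ at $x$. By (F1), subgradients prescribed for some of the rows can thus be completed to a matrix of $\partial f(x)$. If $p\in\partial f_i(x)$, then
\[
p\cdot h\leq f_i(x+h)-f_i(x)\leq\max_jh_j\qquad\text{for all }h\in\R^n.
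\]
Taking $h\leq0$ gives $p\geq0$, and taking $h=\pm(1,\ldots,1)$ gives $\sum_jp_j=1$. So subgradients are stochastic vectors.

Call $(i,p)$ an \new{action} if $p\in\partial f_i(0)$, that is, if $f_i(x)\geq p\cdot x$ for all $x$. For a set $\sA$ of actions, let $\sG(\sA)$ consist of the arcs $i\to j$ such that $p_j>0$ for some $(i,p)\in\sA$, together with their endpoints.

\begin{lemma}\label{l-average}
Suppose that every arc of $\sG(\sA)$ lies on a circuit. Then there is $Q\in\partial f(0)$ such that every strongly connected component of $\sG(\sA)$ is a component of the final graph of $Q$. In particular, $\sG(\sA)\subset\gc(f)$.
\end{lemma}
\begin{proof}
Keeping one action for each arc, we may assume that $\sA$ is finite. Each node $i$ of $\sG(\sA)$ has an outgoing arc, so we can define $Q_i$ as the average of the $p$ with $(i,p)\in\sA$. Complete these rows to $Q\in\partial f(0)$. A node of $\sG(\sA)$ has the same outgoing arcs in $\sG(Q)$ as in $\sG(\sA)$, and by hypothesis none of them leaves its component.
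\end{proof}

\subsection{The Critical Graph}
Let $\sA$ be the set of all $(i,Q_i)$ with $Q\in\partial f(0)$ and $i$ in a final class of $Q$. Then $\sG(\sA)=\gc(f)$, and every arc of this graph lies on a circuit. Let $P$ be the $C\times C$ submatrix of the matrix given by Lemma~\ref{l-average}. It is stochastic and block diagonal, with one irreducible block for each critical class, and
\begin{equation}\label{e-P}
\sG(P)=\gc(f),\qquad\sfr(f(x))\geq P\,\sfr(x)\quad\text{for all }x\in\R^n.
\end{equation}

\begin{lemma}\label{l-super}
If $z\in\sE^+(f)$, then $z$ is constant on each critical class, and $f(z)=z$ on~$C$.
\end{lemma}
\begin{proof}
We have $\sfr(z)\geq\sfr(f(z))\geq P\,\sfr(z)$. So if $z$ attains its minimum over a critical class at $i$, it also attains it at every successor of $i$ in $\sG(P)$, and therefore on the whole class. It follows that $P\,\sfr(z)=\sfr(z)$, and both inequalities are equalities.
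\end{proof}

\begin{cor}\label{c-indep}
All eigenvectors define the same critical graph.
\end{cor}
\begin{proof}
Let $w\in\sE(f)$, and let $F$ be a final class of some $Q\in\partial f(0)$. By Lemma~\ref{l-super}, $w$ is constant on $F$. For $i\in F$ this gives $Q_i\cdot w=w_i=f_i(w)$, so $Q_i\in\partial f_i(w)$. Completing these rows to a matrix of $\partial f(w)$, we see that the graph built from $0$ is contained in the graph built from $w$. Any eigenvector could have been moved to the origin, so the reverse inclusion holds as well.
\end{proof}

\section{Structure of the Eigenspace}\label{s-eigen}
\subsection{A Periodic Comparison Principle}
\begin{theorem}[Comparison Principle]\label{t-comp}
Let $q\geq1$, and let $a^t,b^t\in\R^n$, for $t\in\Z/q\Z$, satisfy
\[
a^{t+1}\leq f(a^t),\qquad b^{t+1}\geq f(b^t).
\]
If $a^t\leq b^t$ on $C$ for all $t$, then $a^t\leq b^t$ for all $t$.
\end{theorem}
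\begin{proof}
Fix $0<\theta<1$, and put
\[
d^t=a^t-\theta b^t,\qquad\delta=\max_{t,i}d^t_i,\qquad T=\set{i}{d^t_i=\delta\text{ for some }t}.
\]
We show that $T$ meets $C$. Given $i\in T$, choose $t$ with $d^{t+1}_i=\delta$, and $p\in\partial f_i(a^t)$. With $\rho=p\cdot a^t-f_i(a^t)$, we have $f_i(x)\geq p\cdot x-\rho$ for all $x$, with equality at $a^t$. Taking $x=0$ gives $\rho\geq0$. Taking $x=b^t$ gives
\begin{equation}\label{e-key}
\delta\;\leq\;f_i(a^t)-\theta f_i(b^t)\;\leq\;p\cdot d^t-(1-\theta)\rho.
\end{equation}
Since $p\cdot d^t\leq\delta$, this forces $\rho=0$ and $p\cdot d^t=\delta$. The first equality says that $p\in\partial f_i(0)$. The second implies that $p$ is supported in $T$.

Using one such $p$ as the $i$-th row for each $i\in T$, we obtain a matrix of $\partial f(0)$ for which $T$ is closed. Hence $T$ contains a final class of this matrix, and so contains a critical node. At a critical node $i$ we have $d^t_i\leq(1-\theta)b^t_i$ for all $t$. Therefore
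\[
\max_{t,i}\,(a^t_i-\theta b^t_i)=\delta\leq(1-\theta)\max_t|b^t|,
\]
and we let $\theta$ tend to $1$.
\end{proof}

The subgradient $p$ is taken at a point $a^t$ that need not be an eigenvector, so at first it has no relation to the critical graph. The purpose of $\theta$ is to produce the term $(1-\theta)\rho$, which forces $p$ to be a subgradient at the origin too.

\subsection{Restriction to the Critical Nodes}\label{s-restr}
\begin{proof}[Proof of point~1]
By Theorem~\ref{t-comp} with $q=1$, two fixed points with $\sfr(a)\leq\sfr(b)$ satisfy $a\leq b$. So $\sfr$ is injective on $\sE(f)$ and its inverse is monotone. Clearly $\sfr$ is monotone and homogeneous. Its inverse is homogeneous because $\sE(f)$ is stable under the addition of constants.
\end{proof}

\begin{lemma}\label{l-proj}
We have $\ec(f)=\sfr(\sE^+(f))$.
\end{lemma}
\begin{proof}
The orbit of $z\in\sE^+(f)$ stays in $\sE^+(f)$, and is nonincreasing and bounded. It thus converges to a fixed point. By Lemma~\ref{l-super}, its critical coordinates never change, so $\sfr(z)\in\ec(f)$. The other inclusion follows from $\sE(f)\subset\sE^+(f)$.
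\end{proof}

\begin{proof}[Proof of point~2 and of the first part of point~3]
The set $\sE^+(f)$ is convex because $f$ is convex. It is stable under $\wedge$ because $f(x\wedge y)\leq f(x)\wedge f(y)$. Both properties pass to its image $\ec(f)$ under $\sfr$. By Lemma~\ref{l-super}, this image lies in the $s$-dimensional space of vectors that are constant on each critical class.
\end{proof}

\section{Cyclicity Theorem}\label{s-cyc}
On the critical nodes, the linear lower bound~\eqref{e-P} is enough to give convergence.

\begin{lemma}\label{l-conv}
For every $x\in\R^n$, the sequence $y^k=\sfr(f^{kc}(x))$ converges.
\end{lemma}
\begin{proof}
By (F2), applied to each block of $P$, the powers $P^{kc}$ have a limit $\Pi$, and $m\Pi=m$ for a row vector $m$ with positive entries. Let $y,y'$ be any two limit points of the bounded sequence $(y^k)$. Iterating~\eqref{e-P} gives $y^l\geq P^{(l-k)c}y^k$ for $l\geq k$. Letting first $l$ and then $k$ tend to infinity along suitable subsequences, we get $y'\geq\Pi y$. In particular $y\geq\Pi y$, and since $m(y-\Pi y)=0$, we have $y=\Pi y$. Hence $y'\geq y$, and $y'=y$ by symmetry.
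\end{proof}

\begin{proof}[Proof of point~4]
For $t\geq0$, define coordinatewise
\[
a^t=\limsup_{k\to\infty}f^{kc+t}(x),\qquad b^t=\liminf_{k\to\infty}f^{kc+t}(x).
\]
These vectors are finite and depend only on $t$ modulo $c$. For $\varepsilon>0$ and large $k$, we have $b^t-\varepsilon\leq f^{kc+t}(x)\leq a^t+\varepsilon$, and therefore
\[
f(b^t)-\varepsilon\leq f^{kc+t+1}(x)\leq f(a^t)+\varepsilon.
\]
It follows that $a^{t+1}\leq f(a^t)$ and $b^{t+1}\geq f(b^t)$. Lemma~\ref{l-conv}, applied to $f^t(x)$, shows that $a^t=b^t$ on $C$. Theorem~\ref{t-comp} with $q=c$ now gives $a^0\leq b^0$, which means that $f^{kc}(x)$ converges.
\end{proof}

The bound on periods, which in~\cite{AG} is a step towards point~4, now follows from it. If $x$ is a periodic point, the sequence $f^{kc}(x)$ is periodic and convergent, hence constant. So the period of $x$ divides $c$.

\section{Piecewise Affine Maps}\label{s-pa}
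Suppose that $f$ is \new{piecewise affine}, meaning that it is affine on each of finitely many polyhedra covering $\R^n$. The polyhedra with nonempty interior already cover $\R^n$, and a convex function dominates any affine function with which it agrees on a nonempty open set. So each $f_i$ is the maximum of finitely many functions $x\mapsto p\cdot x-\rho$, and $\sE^+(f)$ is the polyhedron defined by the corresponding \new{constraints}
\[
p\cdot x-\rho\leq x_i.
\]
Call a constraint \new{tight} if it is an equality at every point of $\sE^+(f)$. We shall see that a tight constraint only involves nodes of a single critical class.

\begin{proof}[Proof of the equality in point~3]
Since $0\in\sE^+(f)$, a tight constraint has $\rho=0$, so the pair $(i,p)$ is an action. Let $\sA$ be the set of these actions. For each of the other constraints, choose a point of $\sE^+(f)$ at which it is strict. Let $z\in\sE^+(f)$ be the average of these points, or $z=0$ if there are none. Every constraint that is not tight is strict at $z$. Consequently, for $h\in\R^n$,
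\begin{equation}\label{e-move}
p\cdot h\leq h_i\ \text{ for all }(i,p)\in\sA
\quad\Longrightarrow\quad
z+\varepsilon h\in\sE^+(f)\ \text{ for small }\varepsilon>0.
\end{equation}

We claim that every arc $i\to j$ of $\sG(\sA)$ lies on a circuit. Take $(i,p)\in\sA$ with $p_j>0$. Let $U$ be the set of nodes reachable from $j$ in $\sG(\sA)$, including $j$, and let $1_U$ be its indicator vector. Every $(k,p')\in\sA$ satisfies $p'\cdot1_U\geq(1_U)_k$, because $p'$ is supported in $U$ when $k\in U$. By~\eqref{e-move}, $z-\varepsilon1_U\in\sE^+(f)$ for some $\varepsilon>0$. The tight constraint $p\cdot x\leq x_i$ is an equality both at this point and at $z$, so
\[
(1_U)_i=p\cdot1_U\geq p_j>0.
\]
Thus $i$ is reachable from $j$, which proves the claim.

Lemma~\ref{l-average} now gives $\sG(\sA)\subset\gc(f)$. So for each $(i,p)\in\sA$, the node $i$ and the support of $p$ lie in one critical class, and $p\cdot1_{C_l}=(1_{C_l})_i$ for $l=1,\ldots,s$. By~\eqref{e-move} again, $\sE^+(f)$ contains
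\[
z,\quad z+\varepsilon1_{C_1},\quad\ldots,\quad z+\varepsilon1_{C_s}
\]
for small $\varepsilon>0$. The restrictions of these $s+1$ points to $C$ are affinely independent, and belong to $\ec(f)$ by Lemma~\ref{l-proj}. Hence $\dim\ec(f)\geq s$. This completes the proof of Theorem~\ref{t-main}.
\end{proof}

\begin{example}
The following map, taken from \cite[\S6.2]{AG}, shows why we first move from $0$ to $z$:
\[
f(x)=\Bigl(\max\bigl(x_1,\tfrac{x_2+x_3}2\bigr),\ \max\bigl(x_2,\tfrac{x_1+x_3}2\bigr),\ x_3\Bigr).
\]
Its critical classes are $\{1\}$, $\{2\}$ and $\{3\}$. At the origin all five constraints are equalities, and no coordinate can be changed alone without leaving $\sE^+(f)$. However, only the three constraints $x_i\leq x_i$ are tight. The other two are strict at $z=(0,0,-1)$, and near this point the three coordinates vary freely.
\end{example}

\end{document}
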